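\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2.8cm,bottom=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,lmodern,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\meq}{\mu_{\mathrm{eq}}}
\newcommand{\En}{\mathrm{I}}
\title[Threshold condensation via Newton's theorem]{Threshold condensation for a Riesz
equilibrium problem\\via Newton's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Chafa\"i, Saff, and Womersley on the
  Riesz $s$-equilibrium measure in dimension $d=s+4$ with external field
  $\gamma|x|^\alpha$. This measure has a density in a ball and a layer on its
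  boundary when $\alpha<2$, and only the layer survives when $\alpha\geq2$. The
  key fact is that its Newtonian potential is the minimum of two powers of
  $|x|$. A single inequality then gives the Frostman conditions in all
  dimensions and on both sides of the threshold. The logarithmic case in
  dimensions $d\geq4$ follows from Jensen's inequality. The argument relies on
  Newton's theorem and the divergence theorem, in place of orthogonal
  polynomials and hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction and main result}

In this note, we revisit the equilibrium problem in $\Rd$, $d\geq3$, for the
Riesz kernel of parameter $s=d-4$ and the external field $\gamma|\cdot|^\alpha$.
Chafa\"i, Saff, and Womersley \cite{CSW23} solved it, and found that the
support collapses from a ball to a sphere when $\alpha$ reaches $2$. We give a
simpler proof of their whole theorem (Theorem~\ref{th:main} below).

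The original proof evaluates the potential of the candidate measure through the
Funk\,--\,Hecke formula, Chebyshev and Gegenbauer expansions, and hypergeometric
functions. It distinguishes $d=3$, $d=4$, $d\geq5$, and within each of these
$\alpha<2$ from $\alpha\geq2$. We know of no other proof of the case $\alpha<2$.
The case $\alpha\geq2$ is contained in the later work of Chafa\"i, Matzke, Saff,
Vu, and Womersley \cite[Th.~1.2 and 1.4]{CMSVW}. When $\alpha=2$, the problem is
equivalent, up to translations, to an attractive-repulsive one solved by Frank
and Matzke \cite{FM}. Both of these works cover many more values of $s$, and both
rest on hypergeometric functions. For $s=d-4$ and $\alpha=2$, see also the sketch
by Carrillo and Shu \cite[Rem.~5.8]{CS}. For $s=0$, $\alpha=2$, and $d\geq4$, the
sphere and its radius had appeared in the physics literature, see Filev and
O'Connor \cite{FO} and the references therein.

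Applying Laplacians to the Frostman conditions is a known idea, see
\cite{CSW22,CS,Shu}. In particular, \cite[Prop.~2.1]{CSW23} applies $\Delta^2$ to
recover the density in the interior of the support. That computation sees
neither the boundary layer nor the inequality outside the support. What we add
is the observation that one should stop after a single Laplacian. The result is
a Newtonian potential, which Newton's theorem gives on the whole space, and the
rest is the usual radial computation for the Coulomb kernel, as in
\cite[Sec.~IV.6]{ST}.

\subsection{Riesz energy with an external field}

For $s>-2$ and $z\in\Rd$, let
\[
  K_s(z):=
  \begin{cases}
    \operatorname{sign}(s)|z|^{-s}&\text{if $s\neq0$}\\
    -\log|z|&\text{if $s=0$}
  \end{cases}
  \qquad\text{and}\qquad
  \kappa:=
  \begin{cases}
    |s|&\text{if $s\neq0$}\\
    1&\text{if $s=0$}
  \end{cases},
\]
with $K_s(0)=+\infty$ when $s\geq0$. For every $s$, we then have
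\begin{equation}\label{eq:grad}
  \nabla K_s(z)=-\kappa z|z|^{-s-2},\qquad z\neq0.
\end{equation}
Throughout, $V:=\gamma|\cdot|^\alpha$ with $\gamma>0$ and $\alpha>0$. The energy
of a probability measure $\mu$ on $\Rd$ is
\[
  \En(\mu):=\iint\bigl(K_s(x-y)+V(x)+V(y)\bigr)\mu(\dd x)\mu(\dd y).
\]
The integrand is bounded below in all the cases that we consider. We write
$\meq=\mu$ to say that $\mu$ is the unique minimizer of $\En$ among all
probability measures on $\Rd$, the equilibrium measure. For compactly supported
$\mu$, the Riesz and Newtonian potentials are
\[
  U^\mu(x):=\int K_s(x-y)\mu(\dd y)
  \qquad\text{and}\qquad
  N^\mu(x):=\int|x-y|^{2-d}\mu(\dd y).
\]
If $g$ is a radial function, $g(r)$ denotes its value at $|x|=r$, and $g'(r)$
its radial derivative.

\subsection{The threshold theorem}

We denote by $B_r$ the closed ball of radius $r$ centered at the origin, by
$\sph_r$ its boundary, and by $\sigma_r$ the uniform probability measure on
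$\sph_r$. Also, $|\sph|$ is the area of the unit sphere and $m_d$ is the Lebesgue
measure.

\begin{theorem}[{\cite[Th.~1.2]{CSW23}}]\label{th:main}
  Let $V=\gamma|\cdot|^\alpha$ with $\gamma>0$ and $\alpha>0$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{it:main} Let $d\geq3$, $s=d-4$, and $\alpha+s>0$. Set
    \begin{equation}\label{eq:const}
      a:=\min(\alpha,2),\qquad
      \beta:=\frac{2-a}{s+2},\qquad
      R:=\Bigl(\frac{2\kappa}{(a+s+2)\gamma\alpha}\Bigr)^{\frac{1}{\alpha+s}}.
    \end{equation}
    \begin{enumerate}[label=\textup{(\alph*)}]
    \item If $\alpha<2$, then
      \[
        \meq=\beta fm_d+(1-\beta)\sigma_R,
        \qquad\text{where}\qquad
        f(x):=\frac{\alpha+s}{R^{\alpha+s}|\sph|}|x|^{\alpha-4}\mathbf{1}_{|x|\leq R}.
      \]
    \item If $\alpha\geq2$, then $\meq=\sigma_R$.
    \end{enumerate}
  \item\label{it:log} If $d\geq4$, $s=0$, and $\alpha\geq2$, then $\meq=\sigma_R$
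    with $R:=(2\gamma\alpha)^{-1/\alpha}$.
  \item\label{it:dirac} If $d=3$, $s=-1$, $\alpha=1$, and $\gamma\geq1$, then
    $\meq=\delta_0$.
  \end{enumerate}
\end{theorem}

The proof is in Section~\ref{se:proof}. Two comments on the statement:
\begin{itemize}
\item The condition $\alpha+s>0$ is automatic if $d\geq4$, and means $\alpha>1$
  if $d=3$. It gives $0\leq\beta<1$.
\item With $a$ and $\kappa$, the four formulas for the radius in \cite{CSW23}
  become the single formula \eqref{eq:const}. Thus Theorem~\ref{th:main} is
  exactly their result, with the cases regrouped.
\end{itemize}

\section{Remarks on the threshold and on general $s$ and $d$}

This section is explanatory and is not used in the proof.

\subsection{Case $s=d-4$}

Here $\Delta U^\mu=-2\kappa N^\mu$. Suppose that a radial equilibrium measure
$\mu$ fills a ball. Inside the ball $U^\mu+V$ is constant, so
$N^\mu=\Delta V/(2\kappa)$, which is a multiple of $r^{\alpha-2}$. Outside,
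$N^\mu=r^{2-d}$ by Newton's theorem. The two graphs cross at one point, which
determines $R$, and the corner at that point is the layer on the sphere. Since
the Newtonian potential of a radial positive measure is nonincreasing, this is
possible only for $\alpha\leq2$. At $\alpha=2$, the potential $N^\mu$ is constant
inside, so all the mass is on the boundary.

\subsection{Other values of $s$}

When $s\neq d-4$, the function $\Delta K_s$ is no longer a nonzero multiple of
the Newtonian kernel. For $s=0$ and $d\geq4$, a one-sided comparison with that
kernel is enough when $\alpha\geq2$. We do not recover the sharp range of
$\alpha$ for which $\meq$ lives on a sphere when $s\neq d-4$; it is found in
\cite[Th.~1.2]{CMSVW}.

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We use three standard facts, all proved in Appendix~\ref{se:tools}: Newton's
theorem, differentiation under the integral sign, and the sufficiency of the
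Frostman conditions.

Pushing measures forward by $x\mapsto Rx$ has the effect of replacing $\gamma$
by $\gamma R^{\alpha+s}$ in $\En$, up to a positive factor and an additive
constant. In \ref{it:main} and \ref{it:log} we may therefore assume that $R=1$.
Let $\mu$ be the claimed equilibrium measure and let
\[
  \varphi:=U^\mu+V.
\]
This function is radial, and it is $\mathcal{C}^1$ away from the origin by
Lemma~\ref{le:diff}. By Lemma~\ref{le:frostman}, it suffices to show that
\begin{equation}\label{eq:goal}
  \varphi(r)\geq\varphi(1)\quad\text{for all $r>0$},
  \qquad\text{and}\qquad
  \varphi=\varphi(1)\quad\text{$\mu$-almost everywhere.}
\end{equation}

\subsection{Case $s=d-4$}

Here $R=1$ means that $\gamma\alpha=2\kappa/(a+d-2)$. In both (a) and (b),
\[
  \mu(B_t)=\frac{2-a}{d-2}\,t^{a+d-4}\quad\text{if $0<t<1$},
  \qquad
  \mu(B_t)=1\quad\text{if $t\geq1$}.
\]
Newton's theorem \eqref{eq:newton} gives $N^\mu(r)=r^{2-d}$ for $r\geq1$, and
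$N^\mu(r)=1+(2-a)\int_r^1t^{a-3}\dd t=r^{a-2}$ for $0<r\leq1$. As $a-2>2-d$,
this reads
\begin{equation}\label{eq:min}
  N^\mu(r)=\min\bigl(r^{a-2},r^{2-d}\bigr).
\end{equation}

The vector field $\nabla K_s(z)=-\kappa z|z|^{2-d}$ has divergence
$-2\kappa|z|^{2-d}$ away from the origin, and its flux through
$\sph_\varepsilon$ is $O(\varepsilon^2)$. So, for $|y|\neq r$, the divergence
theorem shows that the outward flux of $\nabla K_s(\cdot-y)$ through $\sph_r$
equals $-2\kappa\int_{B_r}|x-y|^{2-d}\dd x$. We integrate this against
$\mu(\dd y)$. Fubini's theorem applies, since
$|\nabla K_s(z)|\leq\kappa(1+|z|^{2-d})$ and $N^\mu(r)<\infty$. We obtain, for
$r\neq1$ and then for all $r>0$ by continuity,
\begin{equation}\label{eq:gauss}
  r^{d-1}(U^\mu)'(r)=-2\kappa\int_0^rN^\mu(t)\,t^{d-1}\dd t.
\end{equation}
By \eqref{eq:min}, the integral is at most $r^{a+d-2}/(a+d-2)$, with equality if
$r\leq1$. Hence
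\begin{equation}\label{eq:key}
  \varphi'(r)\geq\gamma\alpha\bigl(r^{\alpha-1}-r^{a-1}\bigr),
  \qquad\text{with equality if $r\leq1$.}
\end{equation}
Since $a\leq\alpha$, we get $\varphi'\leq0$ on $(0,1]$ and $\varphi'\geq0$ on
$[1,\infty)$, so $\varphi\geq\varphi(1)$. If $\alpha<2$, then $a=\alpha$ and
$\varphi$ is constant on $B_1\setminus\{0\}$, which carries $\mu$. If
$\alpha\geq2$, then $\mu$ is carried by $\sph_1$. This proves \eqref{eq:goal}, and
hence \ref{it:main}.

\subsection{Case $s=0$, $d\geq4$, and $\alpha\geq2$}

Now $\mu=\sigma_1$ and $\gamma\alpha=1/2$. Since $(d-2)/2\geq1$, Jensen's
inequality and Newton's theorem give
\[
  A(x):=\int|x-y|^{-2}\sigma_1(\dd y)\leq N^{\sigma_1}(x)^{\frac{2}{d-2}}\leq1.
\]
For $|x|=r$ and $|y|=1$, we have $2x\cdot(x-y)=|x-y|^2+r^2-1$. By \eqref{eq:grad}
and Lemma~\ref{le:diff},
\[
  2r\varphi'(r)
  =r^\alpha-\int\frac{2x\cdot(x-y)}{|x-y|^2}\sigma_1(\dd y)
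  =(r^\alpha-r^2)+(r^2-1)\bigl(1-A(r)\bigr).
\]
Both terms on the right are $\leq0$ for $r\leq1$ and $\geq0$ for $r\geq1$. This
proves \eqref{eq:goal}, and hence \ref{it:log}.

\subsection{Case $d=3$, $s=-1$, $\alpha=1$, and $\gamma\geq1$}

The integrand of $\En$ is $\gamma|x|+\gamma|y|-|x-y|$. It is continuous,
nonnegative by the triangle inequality, and positive at $(x,x)$ when $x\neq0$.
Thus $\En(\nu)>0=\En(\delta_0)$ whenever the support of $\nu$ contains a point
$x\neq0$. This proves \ref{it:dirac} and completes the proof of
Theorem~\ref{th:main}.\qed

\appendix

\section{Useful tools}\label{se:tools}

The three lemmas below are classical, and so are their proofs. We include them
only to make the note self-contained.

\begin{lemma}[Newton's theorem, see {\cite[Th.~9.7]{LL}}]\label{le:newton}
  If $d\geq3$ and $\mu$ is a compactly supported radial probability measure,
  then, for all $r>0$,
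  \begin{equation}\label{eq:newton}
    N^\mu(r)=\int\max(r,|y|)^{2-d}\mu(\dd y)
    =(d-2)\int_r^\infty\mu(B_t)\,t^{1-d}\dd t\leq r^{2-d}.
  \end{equation}
\end{lemma}

\begin{proof}
  It suffices to treat $\mu=\sigma_\rho$, for which only the first equality needs
  a proof. For $r>\rho$, it is the mean value property of harmonic functions.
  For $r<\rho$, use the symmetry of $N^{\sigma_\rho}(r)$ in $r$ and $\rho$. The
  case $r=\rho$ follows by dominated convergence, because $|tx-y|\geq|x-y|$ when
  $|x|=|y|$ and $t\geq1$.
\end{proof}

\begin{lemma}[Differentiation under the integral sign]\label{le:diff}
  Let $-2<s\leq d-4$ and let $\mu$ be as in Lemma~\ref{le:newton}. Then $U^\mu$
  is $\mathcal{C}^1$ on $\Rd\setminus\{0\}$, and there
  $\nabla U^\mu=(\nabla K_s)*\mu$.
\end{lemma}

\begin{proof}
  Take a smooth function $\chi$ equal to $0$ near the origin and to $1$ outside
  $B_1$, and set $K^\varepsilon:=\chi(\cdot/\varepsilon)K_s$. Both
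  $|K_s(z)|/|z|$ and $|\nabla K_s(z)|$ are $o(|z|^{2-d})$ as $z\to0$, so
  \[
    |K_s(z)-K^\varepsilon(z)|+|\nabla K_s(z)-\nabla K^\varepsilon(z)|
    \leq c_\varepsilon|z|^{2-d},\qquad z\neq0,
  \]
  where $c_\varepsilon\to0$ as $\varepsilon\to0$. As $N^\mu(x)\leq|x|^{2-d}$, the
  smooth functions $K^\varepsilon*\mu$ and their gradients converge to $U^\mu$
  and $(\nabla K_s)*\mu$, locally uniformly on $\Rd\setminus\{0\}$.
\end{proof}

The last lemma is the easy direction of the Frostman characterization, see
\cite[Th.~I.1.3 and I.3.3]{ST} and \cite[Sec.~4.4]{BHS}. Writing the kernel as a
superposition of Gaussians, as we do in its proof, goes back to Schoenberg
\cite{Sch}.

\begin{lemma}[Sufficiency of the Frostman conditions]\label{le:frostman}
  Let $s>-2$ and $\alpha>\max(0,-s)$. Let $\mu$ be a compactly supported
  probability measure. If, for some real number $c$, we have $U^\mu+V\geq c$ on
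  $\Rd\setminus\{0\}$ and $U^\mu+V=c$ $\mu$-almost everywhere, then $\meq=\mu$.
\end{lemma}

\begin{proof}
  Write $E(\mu,\nu):=\iint K_s(x-y)\mu(\dd x)\nu(\dd y)$. By assumption,
  $\En(\mu)=c+\int V\dd\mu$ is finite. Let $\nu\neq\mu$ be a probability measure
  with $\En(\nu)<\infty$. The condition on $\alpha$ gives
  $K_s(x-y)\geq-\frac12(V(x)+V(y))-C$ for a constant $C$. Hence $\int V\dd\nu$ and
  $E(\nu,\nu)$ are finite, and the negative part of $K_s(x-y)$ is integrable for
  $\mu\otimes\mu$, $\nu\otimes\nu$, and $\mu\otimes\nu$. Moreover
  $U^\mu+V\geq c$ holds $\nu$-almost everywhere, because $\nu$ has no atom if
  $s\geq0$, while $U^\mu$ is continuous if $s<0$.

  Next, we have
  \[
    K_s(z)=K_s(1)+\frac{\kappa}{2\Gamma(1+s/2)}
    \int_0^\infty\bigl(e^{-t|z|^2}-e^{-t}\bigr)t^{s/2-1}\dd t,
  \]
  since the two sides agree at $|z|=1$ and have the same derivative in $|z|^2$.
  For fixed $z$ the integrand has constant sign, so the Fubini\,--\,Tonelli
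  theorem applies to the three product measures above. Together with the
  Fourier transform of the Gaussian, it gives
  \[
    E(\mu,\mu)+E(\nu,\nu)-2E(\mu,\nu)
    =\frac{\kappa}{2\Gamma(1+s/2)}\int_0^\infty\!\!\int_{\Rd}
    \frac{e^{-|\xi|^2/(4t)}}{(4\pi t)^{d/2}}
    |\widehat\mu(\xi)-\widehat\nu(\xi)|^2\,t^{s/2-1}\dd\xi\,\dd t>0,
  \]
  where $\widehat\mu(\xi):=\int e^{i\xi\cdot x}\mu(\dd x)$. Therefore
  \[
    \En(\nu)+\En(\mu)>2\int(U^\mu+V)\dd\nu+2\int V\dd\mu
    \geq2c+2\int V\dd\mu=2\En(\mu).\qedhere
  \]
\end{proof}

\end{document}
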